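\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\sub}[1]{N\langle #1\rangle}

\title[Non-planar reconstruction]{Almost all binary electrical and phylogenetic networks of girth at least seven are determined by their resistance metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A critical circular planar network is determined by its response matrix up to $Y$--$\Delta$ moves. We prove a theorem of the same kind without planarity. Consider binary networks with $n$ leaves and $g$ independent cycles, whose underlying cubic graph has girth at least seven. If $n\ge(1+\epsilon)\sqrt{6g}$, then for almost all such graphs, with generic conductances, the effective resistances between the leaves determine both the graph and the conductances. More precisely, every equivalent network with no more edges comes from the given one by $Y$--$\Delta$ moves. The constant $\sqrt6$ is best possible. Thus $n$ terminals, or taxa, identify a hidden network with nearly $n^2/3$ vertices.
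\end{abstract}

\maketitle

\section{Introduction}

Imagine a sealed case full of resistors, with $n$ contacts on the outside. An ohmmeter gives us the effective resistance between each pair of contacts. These $\binom n2$ numbers form the \emph{resistance metric} $W$. For a connected network they carry the same information as the \emph{response matrix} $M$, which converts voltages at the contacts into currents \cite{DB}. We would like to deduce the wiring and the value of each resistor. Some parsimony is needed, since every $M$ is produced by a network on the contacts alone, its Kron reduction. So we ask for the networks with the fewest edges that produce $M$.

For circular planar networks the answer is classical. Curtis, Ingerman and Morrow \cite{CIM} and Colin de Verdi\`ere, Gitler and Vertigan \cite{CGV} showed that two critical circular planar networks with the same response are related by $Y$--$\Delta$ moves. Much less is known off the disk, and there the graph is usually given in advance. Lam and Pylyavskyy study the cylinder \cite{LP}. Jekel extends layer stripping to a class of non-planar graphs \cite{J}, and Deng and Jin treat hypercubic lattices \cite{DJ}. Closest to our work, Boyer, Garzella and Guevara Vasquez \cite{BGG} express the linearized problem on a known graph in terms of products of gradients of harmonic functions, and test it numerically on random graphs.

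The same question arises in phylogenetics, where the contacts are taxa and the hidden vertices have degree three. Forcey and Scalzo proposed resistance as a model of genetic distance, and recovered the form of 1-nested networks from it \cite{FS}. Forcey then proved that every circular planar network has a Kalmanson resistance metric \cite{F}. He used the resulting split system to carry the planar reconstruction theory over to phylogenetic networks. The Kalmanson metrics that arise are characterized in \cite{GK}. For distances based on path lengths there are reconstruction theorems for networks of level at most two \cite{H,IMM}.

A typical network with many cycles is neither planar nor of bounded level. Here we show that it can be identified all the same, graph included. Apart from short cycles, the only asymptotic obstacle is that the edges must not outnumber the measurements.

\section{Outline and Results}

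A \emph{network} is a finite graph, with loops and multiple edges allowed, having a conductance $c_e>0$ on each edge and a set of labelled terminals. The other vertices are \emph{interior}, and we ignore isolated interior vertices. Networks with the same response matrix are \emph{equivalent}. Conductances are \emph{generic} if they are algebraically independent over $\mathbb Q$, which excludes a set of measure zero.

A network is \emph{binary} if its terminals are leaves and its interior vertices have degree three. We write $n,t,m$ for the numbers of terminals, interior vertices and edges. For a binary network $m+n=\frac32(t+n)$. If it is connected, with cycle rank $g$, then $m=2n+3g-3$.

To \emph{insert a leaf} is to subdivide an edge and attach a new leaf at the new vertex. A connected binary graph with $g\ge2$ is obtained by inserting leaves into a unique cubic graph, its \emph{core}. Let $\mathcal N(g,n)$ be the set of vertex-labelled connected binary graphs with $n$ leaves and cycle rank $g$ whose core has girth at least seven.

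If $Z$ is a set of pairwise non-adjacent interior vertices of $N$, let $N^Z$ be the result of a $Y$--$\Delta$ move at each vertex of $Z$. It is equivalent to $N$ and has $m$ edges.

\begin{theorem}\label{main}
Fix $\epsilon>0$, let $g\to\infty$, and let $n\ge(1+\epsilon)\sqrt{6g}$. For all but a fraction $o(1)$ of the graphs $N\in\mathcal N(g,n)$, the following holds for all generic conductances. The networks equivalent to $N$ with at most $m$ edges are exactly the networks $N^Z$, up to relabelling interior vertices. In particular $N$ is the only binary one.

If $2\le n\le\sqrt{6g}$, then no graph in $\mathcal N(g,n)$ has this property.
\end{theorem}

The competing networks may have any graph and any positive conductances.

In Section~\ref{prelim} we set up the space spanned by products of neighboring voltages. In Section~\ref{random} we define a property of that space, called transparency, and prove that random networks have it. In Section~\ref{recon} we show that a transparent network is determined up to $Y$--$\Delta$ moves, and deduce Theorem~\ref{main}. Section~\ref{future} lists open questions.

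Some of our ideas come from other subjects. Comparing tangent spaces at a generic point is standard in rigidity theory \cite{C,GTT}. Studying the rank one elements of a tangent space is standard for tensors \cite{CO}, and the arrangement we find is related to the graph curves of \cite{BE}. Shrinking a kernel by successive random additions is a method from random matrix theory \cite{CTV}.

\section{Preliminaries}\label{prelim}

\subsection{Voltages and their products}
Treat the terminal voltages $u_y$ as variables, and let $V$ be the space of real linear forms in them. Harmonic extension gives each vertex $z$ a voltage $u_z\in V$, with coefficient sum one. On a component without terminals we put $u_z=0$. For an edge $e=zz'$, a vertex $z$ and a vertex set $Y$, let
$$v_e=u_z-u_{z'},\qquad U_e=\langle u_z,u_{z'}\rangle,\qquad P_z=\sum_{e\ni z}U_e,\qquad V_Y=\langle u_z:z\in Y\rangle .$$
A product of subspaces means the span of the products of their elements, so $V^2$ is the space of quadratic forms. Up to sign, $M$ is the matrix of the form $\Lambda=\sum c_ev_e^2$. By Dirichlet's principle, $\partial\Lambda/\partial c_e=v_e^2$. Define
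$$T=T(N)=\langle u_y^2: y\text{ a terminal}\rangle+\sum_eU_e^2,\qquad
\Phi(x)=\sum_{e=zz'}x_eu_zu_{z'}+\sum_yx_yu_y^2 ,$$
where $x\in\mathbb R^{m+n}$. Put $\rho(N)=\dim T$, and call $d(N)=m+n-\rho(N)$ the \emph{defect}.

Conductances are generic unless we say otherwise. We often use \emph{specialization}: for vectors depending rationally on the conductances, the generic rank is at least the rank at any special value or limit. We may rescale the vectors and the variables before taking the limit.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $T=\operatorname{im}\Phi=\langle v_e^2,u_y^2\rangle$. If $z$ is interior of degree three, then $P_z^2\subseteq T$.
\item[(b)] Suppressing an interior vertex of degree two, or removing one of degree one, does not change $T$. Also $\rho(N-e)\le\rho(N)\le\rho(N-e)+n$.
\item[(c)] $\dim V_Y$ is the largest number of vertex-disjoint paths from $Y$ to the terminals.
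\end{enumerate}
Part (a) holds for all positive conductances.
\end{lemma}

\begin{proof}
(a) At an interior vertex, $u_z$ is an average of the neighboring voltages, so $u_z^2\in\operatorname{im}\Phi$. Also $\sum_bc_{zb}(u_b^2-u_z^2)=\sum_bc_{zb}v_{zb}^2$. Hence, modulo $\langle v_e^2,u_y^2\rangle$, the function $z\mapsto u_z^2$ is harmonic with zero boundary values, and so it vanishes. This proves both equalities. In degree three, write $u_z=a_1+a_2+a_3$, where the $a_i$ are positive multiples of the neighboring voltages. Then $2a_1a_2=(u_z-a_3)^2-a_1^2-a_2^2\in T$.

(b) The first claim is clear, and the first inequality is specialization at $c_e=0$. Where $v_e=0$, no current crosses $e$. So each $v_f$ is the same in $N$ and $N-e$ modulo $v_e$, and $T(N)\subseteq T(N-e)+v_eV$.

(c) Sending the conductances on disjoint paths to infinity gives the lower bound. If $S$ separates $Y$ from the terminals, then $V_Y\subseteq V_S$. Now apply Menger's theorem.
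\end{proof}

We call $Y$ \emph{linked} if $\dim V_Y=|Y|$.

\subsection{Exposed and tame sets}
Let $A$ be a set of interior vertices of a binary network. Let $\partial A$ be the number of edges with exactly one end in $A$. Ending those edges at separate leaves gives a binary network $\sub A$ with interior $A$.

We call $A$ \emph{exposed} if $\partial A'\ge\partial A$ for every set $A'\supseteq A$ of interior vertices. Then the boundary edges extend to edge-disjoint paths to the leaves. These paths are vertex-disjoint outside $A$, since degrees are at most three. By Lemma~\ref{basic}(c), the voltages on $A$ and its neighbors satisfy exactly the same identities in $N$ as in $\sub A$.

We call $A$ \emph{tame} if two conditions hold. First, it contains no cycle of length less than seven. Second, each nonempty subgraph on $A$ of minimum degree at least two has a non-backtracking walk $z_{-3},\dots,z_4$ whose vertices have degree two in that subgraph.

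\begin{lemma}\label{tame}
Suppose the whole interior of a binary network is tame. Then $\Phi$ is injective, and every $w\in V$ with $w^2\in T$ lies in some $P_z$.
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ is clear.

Suppose an interior vertex $z$ carries two leaves $y,y'$. Remove them and make $z$ a leaf, obtaining $N'$. The terminal voltages of $N'$ together with $u_y$ are coordinates, and $T(N)=T(N')\oplus u_yP_z$. So $\rho$ and $m+n$ both grow by three. If $w$ involves $u_y$, differentiating $w^2$ in $u_y$ shows $w\in P_z$. Otherwise $w^2\in T(N')$.

If there is no such $z$, the interior has minimum degree at least two. Take a walk $z_{-3},\dots,z_4$ as in the definition, and write $u_i=u_{z_i}$. As coordinates use the voltages of all vertices adjacent to leaves. For $-2\le i\le3$ we have $P_{z_i}=\langle u_{i-1},u_i,u_{i+1}\rangle$. Among the spaces $P_z$ with $z$ interior, the coordinate $u_i$ occurs only in $P_{z_i}$ and $P_{z_{i\pm1}}$. By the girth condition, no monomial $u_iu_j$ with $-2\le i,j\le3$ and $j-i\in\{3,4\}$ occurs in $T$.

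Remove the edge $z_0z_1$ and the leaves at $z_0,z_1$, and make $z_0,z_1$ leaves of a network $N'$. Then
$$T(N)=T(N')\oplus\langle u_0u_1,\;u_{-1}u_1,\;u_0u_2\rangle ,$$
so again $\rho$ and $m+n$ grow by three. If $w$ involves neither $u_0$ nor $u_1$, then $w^2\in T(N')$. If it involves $u_0$, then $w\in\langle u_{-2},\dots,u_2\rangle$. The missing monomials then confine $w$ to three consecutive coordinates. The case of $u_1$ is symmetric.
\end{proof}

\subsection{Random networks}
Let $\mathcal C(t,n)$ be the configuration model \cite{W}: a uniform pairing of the half-edges at $t$ vertices of degree three and $n$ leaves. We write w.h.p.\ for ``with probability tending to one.''

We use two elementary facts about uniform pairings. First, once some pairs are revealed, the rest form a uniform pairing. Second, suppressing given vertices of degree two leaves a uniform pairing. We recover the original by inserting those vertices in any fixed order, each on a uniformly random edge of the current graph. The one exception, of probability $O(1/m)$ per insertion, is that the vertex starts a separate circle.

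The next lemma is the usual first moment calculation \cite{B}, adapted to leaves.

\begin{lemma}\label{expand}
Fix $0<\delta<1/2$. There are $\alpha,C>0$ such that, for $1\le n\le t^{0.95}$, the following hold in $\mathcal C(t,n)$ with probability $1-O(n/t)$, for all sets $A$ of interior vertices.
\begin{enumerate}
\item[(E1)] If $|A|\le\alpha t$, then $A$ spans at most $1.01|A|$ edges.
\item[(E2)] If $|A|\ge Cn$, then $\partial A\ge(1-\delta)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A given set of $2j$ half-edges is paired within itself with probability $\binom mj/\binom{2m}{2j}\le1/\binom mj$. So the expected number of $a$-sets spanning at least $j$ edges is at most $\binom ta\binom{3a}{2j}/\binom mj$.

For $j=\lfloor1.01a\rfloor+1$ this is at most $(8e)^a(a/t)^{j-a}$. The sum over $a\le\alpha t$ is $O(1/t)$ for small $\alpha$, which gives (E1). For $\alpha t\le a\le t/2$ and $j=\lceil(3-\eta)a/2\rceil$, the bound is at most $\binom ta^{-1/2}e^{O(\eta\log(1/\eta))t}$. Hence, for a small constant $\eta$, we may assume that $\partial A\ge\eta|A|$ whenever $|A|\le t/2$.

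Take $C=1/\eta$, and suppose $A$ violates (E2). Then $|A|>t/2$. Consider the components $K$ of the remaining interior vertices. More than $\delta n$ leaves must lie on leaf-to-leaf edges, or be attached to a component $K$ having more leaves than edges to $A$. Such a $K$ with $j$ leaves has $|K|\le2j/\eta$. If $j=1$, then $\partial K=1$, and by (E1) it is a vertex with a loop.

Counting spanning trees, the expected number of leaves of these kinds is
$$O(n^2/t)+\sum_{j\ge2}jt\,\bigl(O(n/t)\bigr)^j=O(n^2/t).$$
Markov's inequality finishes the proof.
\end{proof}

Call a network \emph{expanding} if it satisfies (E1) and (E2). For large $t$ and $n=o(t)$ this has three consequences.
\begin{enumerate}
\item[(E3)] If $\partial A\le n/2$, then $|A|\le2\partial A$.
\item[(E4)] There is $\beta=O(n)$ such that the spaces $U_e$ of any $\beta$ edges span a subspace of codimension at most $\delta n$.
\item[(E5)] If the girth is at least seven, any set of $o(n)$ interior vertices lies in an exposed tame set.
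\end{enumerate}

For (E3), apply (E2) and then (E1).

For (E4), suppose a set $S$ of fewer than $(1-\delta)n$ vertices separates $(C+1)n$ interior vertices from the leaves. Take the components of $N-S$ meeting those vertices, and add the vertices of $S$ with at least two edges to them. The resulting set has boundary at most $|S|$, contrary to (E2).

For (E5), take a superset with least boundary. It is exposed, and it has size $o(n)$ by (E3). A subgraph violating tameness, with $q$ vertices of degree three, has at most $q+7\cdot\frac32q$ vertices. It has $q/2$ more edges than vertices, contrary to (E1).

\begin{lemma}\label{pair}
Suppose any $\beta$ of the spaces $U_e$ span a subspace of codimension at most $\kappa$. Let $J\subseteq V^2$ have codimension greater than $(2\kappa+1)n$, and put $r(w)=\dim\bigl((wV+J)/J\bigr)$.
\begin{enumerate}
\item[(a)] All but at most $\beta$ edges have an end $z$ with $r(u_z)>\kappa+1$.
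\item[(b)] If $r(w)>\kappa$, then $wU_f\subseteq J$ for at most $\beta$ edges $f$.
\end{enumerate}
In particular $U_eU_f\subseteq J$ for at most $2\beta m$ ordered pairs $(e,f)$.
\end{lemma}

\begin{proof}
If (a) fails, $V$ has a basis in which all but at most $\kappa$ elements have $r\le\kappa+1$. Then $J$ has codimension at most $(\kappa+1)n+\kappa n$. For (b), the subspace $\{w':ww'\in J\}$ has codimension $r(w)$.
\end{proof}

\section{Transparent networks from random graphs}\label{random}

\begin{definition}
A connected binary graph of girth at least seven is \emph{transparent} if the following hold for generic conductances.
\begin{enumerate}
\item[(T1)] $\Phi$ is injective.
\item[(T2)] If $U\subseteq V$ has dimension two, $U^2\subseteq T$, and $U\cap P_a\ne0$ for some $a$, then $U\subseteq P_z$ for some $z$.
\item[(T3)] Any two interior vertices lie in an exposed tame set.
\end{enumerate}
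\end{definition}

In this section $N$ is drawn from $\mathcal C(t,n)$, where
\begin{equation}\label{range}
n\to\infty,\qquad m=\Theta(n^2),\qquad m\le(1-\epsilon)n^2/2
\end{equation}
for a fixed $\epsilon>0$. We take $\delta=\epsilon/30$.

\begin{theorem}\label{transp}
W.h.p., if $N$ is connected and its core has girth at least seven, then $N$ is transparent.
\end{theorem}

The proof bounds the defect three times. Random edges bring it down to $n^{1.15}$. Trees grown from a few leaves bring it to $O(n^{0.7})$. A few more leaves bring it to zero. The last two stages also work modulo a bounded number of voltages, which will give (T2).

\subsection{Handles}

\begin{prop}\label{crude}
W.h.p.\ $d(N)\le n^{1.15}$.
\end{prop}

\begin{proof}
Call a pair of distinct edges $e,f$ \emph{bad} if $U_eU_f$ has dimension less than four modulo $T$. Let $b(N)$ be the proportion of bad pairs. To \emph{add a handle} is to subdivide $e,f$ at vertices $p,q$ and join $p$ to $q$. The new space $T$ contains $P_p^2+P_q^2$. Specializing at $c_{pq}=0$ shows that its dimension is at least that of $T(N)+U_eu_q+u_pU_f$. So a handle on a pair that is not bad raises $\rho$ by at least three, and does not increase the defect.

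\emph{A deletion process.} Put $N_0=N$. To form $N_{i+1}$, delete a uniformly random edge of $N_i$. If it was a loop, remove its vertex too. Then discard isolated leaves, suppress vertices of degree two, and discard any circles left without vertices. Exactly two vertices disappear, so $m+n$ drops by three. The ranks $\rho_i=\rho(N_i)$ are non-increasing, so $d(N_i)\le d(N_{i+1})+3$.

Given the sizes $(t_j,n_j)$ for $j\le i$, the graph $N_i$ is a uniform pairing. Except with probability $O(n_i/m_i)$, it arises from $N_{i+1}$ by a handle on a uniformly random pair.

Stop at the first index $i_*$ with $m_i<n^{1.1}$ or $m_i>(1-\epsilon/2)n_i^2/2$. Before then, a step removes $3+o(1)$ edges and $(1+o(1))n_i/m_i$ leaves on average. Hence $\log(m_i/n_i^2)$ has negative drift. Its conditional variances are $O(m_i^{-3/2})$, with sum $o(1)$. By the maximal inequality for martingales, w.h.p.\ we stop for the first reason, and then $d(N_{i_*})=O(n^{1.1})$. Since $\sum n_i/m_i=O(n\log n)$, it suffices by Markov's inequality to prove
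\begin{equation}\label{sumb}
\E\sum_{i<i_*}b(N_i)=O(n^{1.1}).
\end{equation}

\emph{Few pairs are bad.} Condition on the sizes up to an index $i<i_*$, and put $h=\lfloor m_i^{0.45}\rfloor$. We claim that
\begin{equation}\label{batch}
\E\,b(N_i)\le\binom h2^{-1}\E(\rho_i-\rho_{i+h})+O(n_i/m_i).
\end{equation}
Choose a random set $F$ of $h$ edges of $N_i$. Let $R$ be the sum of $T(N_i)$ and the spaces $U_eU_f$ for distinct $e,f\in F$. Then
$$\dim R\le\rho_i+4\tbinom h2-\#\{\text{bad pairs in }F\}.$$

For a lower bound, specialize the conductances of $F$ to zero. There are $4\binom h2$ pairs $p,q$ of ends of distinct edges of $F$. Say that such a pair \emph{succeeds} if $p$ and $q$ have degree two in $N_i-F$ and, in that network,
$$u_pu_q\notin J:=T(N_i-F)+\sum_zu_zV,$$
where $z$ runs over the other ends of $F$. The product of any other pair lies in $J$. So the successful products are independent modulo $T(N_i-F)$, and
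$$\dim R\ge\rho(N_i-F)+4\tbinom h2-\#\{\text{failures}\}.$$

Given $F$, the other edges form a uniform pairing. The space $J$ depends only on the network $N'$ obtained from $N_i-F$ by suppressing $p$ and $q$. Its codimension is at least $\epsilon n_i^2/5$. If $N_i$ is expanding, then Lemma~\ref{pair} applies to $N'$ with $\beta=O(n_i)$ and $\kappa=\delta n_i+h$, since deleting $F$ destroys at most $h$ disjoint paths. Except with probability $O(n_i/m_i)$, the vertices $p,q$ sit at generic positions on two uniformly random edges of $N'$. So each pair fails with probability $O(n_i/m_i)$. This proves \eqref{batch} with $\rho(N_i-F)$ in place of $\rho_{i+h}$.

The next $h$ steps of the process alter $O(h)$ edges. We can therefore couple them with $F$ so that each edge of $F$ is deleted at its own step with probability $1-O(h/m_i)$. By Lemma~\ref{basic}(b), $\E\rho_{i+h}\le\E\rho(N_i-F)+O(n_ih^2/m_i)$. This gives \eqref{batch}.

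Now sum \eqref{batch} over $i<i_*$. The total coefficient of $\rho_j-\rho_{j+1}$ is $O(m_j^{-0.45})$, and $\rho_j\le3m_j$. Finally,
$$\sum_j(\rho_j-\rho_{j+1})\rho_j^{-0.45}=O(\rho_0^{0.55})=O(n^{1.1}),$$
which proves \eqref{sumb}.
\end{proof}

\subsection{Relations}
Consider an expanding network and a linked set $Y$ of bounded size. By (E3), every component contains a leaf. A \emph{relation at $Y$} is a pair $\xi=(x,(w_b)_{b\in Y})$, with $w_b\in V$, such that
\begin{equation}\label{rel}
\Phi(x)+\sum_{b\in Y}u_bw_b=0 .
\end{equation}
The relations form a space $X_Y$, with
\begin{equation}\label{dimX}
\dim X_Y=m+n+|Y|n-\dim(T+V_YV)\le d(N)+|Y|n .
\end{equation}
Those with $x=0$ form a subspace of dimension $\binom{|Y|}2$.

Let $\sigma_z\in V$ be the formal derivative of the left side of \eqref{rel} with respect to the symbol $u_z$, holding the other voltage symbols and the $w_b$ fixed. Thus $\sigma_z\in P_z$ for $z\notin Y$. Let $L$ be the Laplacian, $(L\psi)_z=\sum_bc_{zb}(\psi_z-\psi_b)$. Let $\Gamma$ be the inverse of its interior block, extended by zero. The \emph{field} of $\xi$ is
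$$\psi_p=\sum_z\Gamma(p,z)\sigma_z\in V .$$
We extend $u_p$, $\Gamma(p,z)$ and $\psi_p$ linearly to points $p$ inside edges. A current $\tau$ injected at $p$ adds $\Gamma(p,z)\tau$ to each $u_z$. So it adds $\tau\psi_p$ to the left side of \eqref{rel}, to first order. This is how a new terminal will detect a relation.

The field vanishes at the leaves, and
\begin{equation}\label{field}
(L\psi)_z\equiv\sigma_z\pmod{V_Y}\qquad\text{at every vertex }z.
\end{equation}
At interior vertices this is the definition. At a leaf $y$ with neighbor $p$, differentiate \eqref{rel} in the variable $u_y$, and use $\partial u_z/\partial u_y=c_{yp}\Gamma(p,z)$ for interior $z$.

Given a subspace $I\supseteq V_Y$, say that the edge $e=zz'$ \emph{detects $\xi$ modulo $I$} if $\psi_z$ or $\psi_{z'}$ lies outside $U_e+I$. Let $\nu$ be one plus the total number of leaf-to-leaf edges and cycles of length at most $101$. Under \eqref{range} we have $\E\nu=O(1)$.

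\begin{lemma}\label{detect}
Let the network be expanding, let $I\supseteq V_Y$, and suppose $D=\dim I+\nu=o(n)$. Put $\alpha_1=\alpha/10$.
\begin{enumerate}
\item[(a)] All but $O(D)$ edges satisfy $\dim(I+U_e)=\dim I+2$.
\item[(b)] If fewer than $\alpha_1t$ edges detect $\xi$ modulo $I$, then $x$ has $O(D)$ nonzero entries.
\end{enumerate}
\end{lemma}

\begin{proof}
For interior $z$, let $A_z$ be the set of interior vertices within distance three of $z$. Call $z$ \emph{plain} if $A_z$ is an exposed tree and $\sum_{a\in A_z}P_a$ meets $I$ only in zero.

All but $O(\nu)$ vertices have no cycle in their ball of radius $50$. Take at most $\dim I+1$ such interior vertices, at mutual distances greater than $100$. We claim that the union of their sets $A_z$ is exposed. Since $\partial A_z\le24$, (E3) applies to each component $K$ of a superset with smaller boundary. Suppose $K$ contains $j\ge1$ of the chosen vertices. If $K$ is a tree and $j=1$, then $\partial K\ge\partial A_z$. Otherwise $|K|\ge50j$, so $\partial K\ge25j$. This proves the claim.

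The corresponding spaces $\sum P_a$ are thus independent, so at most $\dim I$ of them meet $I$. It follows that only $O(D)$ interior vertices are not plain. This gives (a).

At a plain vertex $z$, harmonic functions on two branches that agree at $z$ extend over the third branch. Therefore:
\begin{itemize}
\item[$(*)$] Take two branches at $z$, each including $z$ and reaching at most distance four. Modulo $I$, the spans of their voltages meet only in $\langle u_z\rangle$.
\end{itemize}

Call $z$ \emph{still} if $\psi_z\equiv\lambda_zu_z\pmod I$ for a scalar $\lambda_z$. Leaves are still, with $\lambda_y=0$. By $(*)$, a plain vertex on no detecting edge is still. Let $S$ be the set of interior vertices that are not both plain and still. Then $3|S|\le\alpha t$.

Call a set $H$ of interior vertices \emph{closed} if no vertex outside $H$ has two edges to $H$. Starting from $S$, add such vertices one at a time. By (E1) this stops with at most $3|S|$ vertices. Let $H$ be a smallest closed set containing $S$. If $z\in H$ is plain and $b\notin H$ is adjacent to it, then $b$ and its other neighbors are still. So \eqref{field} at $b$ gives
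\begin{equation}\label{side}
\psi_z\in P_b+I .
\end{equation}

A plain vertex $z\in H$ has degree at least two in $H$. Otherwise \eqref{side} holds for two neighbors, so $z$ is still by $(*)$, and $H-z$ is a smaller closed set containing $S$.

Nor does $H$ contain a path $z_1z_2z_3z_4$ of plain vertices of degree two in $H$. Suppose it does, and let $b_i$ be the neighbor of $z_i$ outside $H$. By \eqref{side}, and by \eqref{field} at $z_2$, the form $\psi_{z_3}$ lies both in $P_{b_3}+I$ and in $P_{b_1}+P_{b_2}+P_{z_2}+I$. So $z_3$ is still by $(*)$, and likewise $z_2$. Removing both leaves a smaller closed set containing $S$.

Let $H$ have $r$ vertices that are not plain, and $q$ of degree three in $H$. Its other vertices form at most $\frac32(q+r)$ paths with at most three vertices each, so $|H|\le5.5(q+r)$. Summing degrees and using (E1) gives $q\le2r+0.02|H|$. Hence $|H|=O(r)=O(D)$.

Finally, let $z$ be at distance at least two from $H$, and not on a leaf-to-leaf edge. If $z$ is interior, harmonicity turns \eqref{field} into
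$$\sum_bc_{zb}(\lambda_z-\lambda_b)u_b\equiv\sum_bx_{zb}u_b\pmod I .$$
So $x_{zb}=c_{zb}(\lambda_z-\lambda_b)$. If $z$ is a leaf, we get the same formula and also $x_z=0$. The formula is antisymmetric in $z$ and $b$, while $x_{zb}$ is symmetric. So $x$ vanishes on every edge joining two such vertices.
\end{proof}

\subsection{Combs}

\begin{prop}\label{combs}
Fix $k$. W.h.p.\ $\dim X_Y=O(n^{0.7})$ for every linked set $Y$ with $|Y|\le k$.
\end{prop}

\begin{proof}
\emph{Finding the combs.} Order the half-edges at each interior vertex cyclically. The \emph{trail} of a leaf is the walk from that leaf which always leaves a vertex by the half-edge following the one by which it entered. Each vertex lies on at most three trails.

Fix $s=\lceil n^{0.6}\rceil$ leaves $y_1,\dots,y_s$. For each in turn, unless its edge is already known, reveal its trail one edge at a time. At each vertex of the trail reveal the third edge too. This edge is a \emph{tooth}, and its far end is a \emph{foot}. A \emph{collision} is a revealed edge whose far end is a leaf or a vertex seen before.

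Stop the trail after $s$ teeth, or at its first collision. Reveal the remaining edges at its last vertex, and discard them along with any colliding edge. After all $s$ trails, reveal and discard all edges at the interior vertices hit by collisions.

We reveal $O(s^2)$ edges, each a collision with probability $O(s^2/m)$. So w.h.p.\ there are at most $n^{0.5}$ collisions, and none in the final round. What remains of the $j$th trail is a path from $y_j$, its \emph{spine}, with $s_j$ teeth. We call this a \emph{comb}. At least $s/2$ combs have $s_j\ge s/2$. Put $\ell=\sum s_j$.

Remove the combs and the isolated vertices, and suppress the vertices of degree two. This leaves a uniform pairing $N_0$, with
$$n=n_0+O(s),\qquad m+n=m_0+n_0+3\ell+O(s).$$
W.h.p.\ $N_0$ is expanding, has $\nu\le\log n$, and satisfies Proposition~\ref{crude}. W.h.p.\ all suppressed vertices lie on its edges.

Let $p_{j1},p_{j2},\dots$ be the feet of comb $j$, starting at the end far from $y_j$, and let $p_{ji}$ lie on the edge $e_{ji}$ of $N_0$. We insert the feet in this order, comb by comb. Given the past, a foot lands in a specified set of $r$ edges of $N_0$ with probability between $r/(2m)$ and $2(r+s^2)/m$.

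\emph{Keeping away from $Y$.} It suffices to treat sets $Y$ at distance more than $6k+5$ from the revealed trails. Indeed, any $Y$ is that close to only boundedly many trails. So we may repeat the argument for a bounded number of disjoint groups of $s$ leaves, and one group will serve for $Y$.

Such a set $Y$ is also linked in $N_0$. Otherwise fewer than $|Y|$ vertices separate it from the leaves of $N_0$. By (E3) they cut off at most $6k$ vertices, so the same separation exists in $N$.

\emph{A degeneration.} We bound $\dim(T+V_YV)$ from below by specialization. Delete the discarded edges, give the teeth conductances $\zeta\gamma_{ji}$, and send the spine conductances to infinity. The spine $j$ now has voltage $u_{y_j}$. The limit of $P_{p_{ji}}^2$ contains $u_{y_j}P_{p_{ji}}$. The squares of the spine currents lie in $T$, and these currents tend to $\zeta\sum_{l\le i}\gamma_{jl}(u_{y_j}-u_{p_{jl}})$. So the span of the limits also contains the squares of
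$$f_{ji}=\sum_{l\le i}\gamma_{jl}u_{p_{jl}} .$$

Next put $u_{y_j}=\tau_j/\zeta$, let $\zeta\to0$, and discard terms quadratic in the $\tau_j$. From here on $u,U,V,T,\Gamma$ refer to $N_0$. The voltage at a vertex $z$ of $N_0$ tends to
$$\bar u_z=u_z+\sum_{j,i}\gamma_{ji}\Gamma(p_{ji},z)\,\tau_j .$$
We obtain three families of quadratic forms:
\begin{enumerate}
\item[(i)] the forms $\bar u_z\bar u_{z'}$, $u_y^2$ and $\bar u_bu_y$, for edges $zz'$ and leaves $y$ of $N_0$, and $b\in Y$;
\item[(ii)] for each tooth, two generators of $\tau_jU_{e_{ji}}$;
\item[(iii)] for each tooth, a form whose part free of $\tau$ is $f_{ji}^2$.
\end{enumerate}
For (i) on a subdivided edge, use any one of its pieces. The discrepancy lies in the span of (ii).

There are $m+n+|Y|n-O(s)$ forms in all. By \eqref{dimX}, $\dim X_Y(N)$ is at most $O(s)$ plus the dimension of their space of linear dependencies. Put $B_j=\sum_iU_{e_{ji}}$. Reading first the part free of $\tau$, and then the coefficient of each $\tau_j$, bounds that dimension by $D_1+D_2+D_3$. Here
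\begin{align*}
D_1&=\ell-\dim\bigl(\langle f_{ji}^2\rangle\bmod(T+V_YV)\bigr),\\
D_2&=\textstyle\sum_j(2s_j-\dim B_j),\\
D_3&=\dim\bigl\{\xi\in X_Y(N_0):\textstyle\sum_i\gamma_{ji}\psi_{p_{ji}}\in B_j\text{ for all }j\bigr\}.
\end{align*}
We bound each of them with failure probability $e^{-\Omega(s)}$, which allows a union bound over $Y$. Note that the weight and position of a new foot give generic coefficients to the two ends of its edge.

\emph{The terms $D_1$ and $D_2$.} Let $J$ be the span of $T+V_YV$ and the squares listed so far. Its codimension is at least $\epsilon n^2/5$. If $f$ is the last partial sum, the next is $f+w$ with $w$ generic in $U_e$. We have $(f+w)^2\equiv2fw\pmod J$. So the next square is new unless $fU_e\subseteq J$.

By Lemma~\ref{pair}(a), unless the previous foot landed in a set of $O(n)$ edges, we had $r(f)>\kappa+1$ before adjoining $f^2$ to $J$. Then $r(f)>\kappa$ afterwards. By Lemma~\ref{pair}(b), the next square is then new unless the next foot lands in a set of $O(n)$ edges. Each exceptional landing has conditional probability $O(s^2/m)$, and $s^4/m=o(s)$. Allowing one loss at the start of each comb, Chernoff's bound gives $D_1=O(s)$. In the same way, Lemma~\ref{detect}(a) gives $D_2=O(s)$.

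\emph{The term $D_3$.} Let $X$ be the space of relations satisfying the conditions of the combs before $j$. Suppose $\dim X>n^{0.7}$ and $s_j\ge s/2$. Define
$$\Psi_i:X\oplus\bigoplus_{l\le i}U_{e_{jl}}\to V/V_Y,\qquad(\xi,a_1,\dots,a_i)\mapsto\sum_{l\le i}(\gamma_{jl}\psi_{p_{jl}}+a_l).$$
By specialization, the ranks of these maps are non-decreasing.

Suppose $\operatorname{rank}\Psi_i<3s$, and let $I\subseteq V$ be the preimage of its image. The kernel projects onto a subspace $X'\subseteq X$ of dimension at least $n^{0.7}-3s$. A space of vectors of dimension $D$ contains a vector with at least $D$ nonzero entries. So by Lemma~\ref{detect}(b), at least $\alpha_1t_0$ edges detect some element of $X'$ modulo $I$.

If the next foot has weight zero, the image of $\Psi_{i+1}$ is $(I+U_e)/V_Y$. If $e$ is a detecting edge, a generic perturbation sends a kernel vector outside this image, and so raises the rank further. By Lemma~\ref{detect}(a), the rank therefore grows by at least two with probability $1-o(1)$, and by at least three with probability at least $\alpha_1/4$.

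With probability $1-e^{-\Omega(s)}$, the final rank is thus at least $(2+\alpha_1/5)s_j$. Then comb $j$ lowers $\dim X$ by $\Omega(s)$. Initially $\dim X=O(n^{1.15})=o(s^2)$ by \eqref{dimX}. Since $s/2$ combs are available, $D_3\le n^{0.7}$.
\end{proof}

\subsection{Leaves}

\begin{proof}[Proof of Theorem~\ref{transp}]
Fix $k\ge3$ and a group of $s=\lceil n^{0.8}\rceil$ leaves. Up to an event of probability $o(1)$, the network $N$ arises from a uniform pairing $N_1$ by inserting these leaves at points $p_1,\dots,p_s$ of distinct random edges $e_1,\dots,e_s$. W.h.p.\ both networks are expanding, and Proposition~\ref{combs} holds for $N_1$.

Let $\tau_j$ be the current entering at the $j$th new leaf. Use the $\tau_j$ and the old terminal voltages as coordinates, and let $\Theta=\langle\tau_1,\dots,\tau_s\rangle$. A superscript $1$ will refer to $N_1$. At an old vertex,
$$u_z=u_z^1+\sum_j\Gamma^1(p_j,z)\tau_j .$$

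Let $Y$ be linked in $N_1$, with $|Y|\le k$. Suppose that in $N$
\begin{equation}\label{mod}
\Phi(x)\in V_YV+\Theta^2 .
\end{equation}
Express the voltages of $p_j$ and its leaf in terms of $\tau_j$ and the ends of $e_j$. Then eliminate the resulting squares at interior vertices, using Kirchhoff's law. Modulo $\Theta^2+\sum_j\tau_jU^1_{e_j}$, this rewrites $\Phi(x)$ as the expression $\Phi^1(x^1)$ evaluated at the voltages $u_z$. The vector $x^1$ agrees with $x$ outside $O(s)$ coordinates.

The part of \eqref{mod} free of $\tau$ extends $x^1$ to a relation $\xi\in X_Y(N_1)$. The coefficient of $\tau_j$ gives
\begin{equation}\label{test}
\psi_{p_j}\in U^1_{e_j}+V^1_Y .
\end{equation}

Impose the conditions \eqref{test} on $X_Y(N_1)$ one at a time. The position of $p_j$ is generic. So the dimension drops whenever $e_j$ detects a surviving relation modulo $V_Y^1$. While there are $\alpha_1t_1$ detecting edges, this has probability at least $\alpha_1/4$. The initial dimension is $O(n^{0.7})=o(s)$. So, with probability $1-e^{-\Omega(s)}$, each final survivor has fewer than $\alpha_1t_1$ detecting edges.

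Take a union bound over $Y$, and apply Lemma~\ref{detect}(b). W.h.p., condition \eqref{mod} implies that
\begin{equation}\label{sparse}
x^1\text{ has }O(|Y|+\nu(N_1))\text{ nonzero entries, and }x\text{ has }o(n).
\end{equation}
The constant in the first bound does not depend on $k$. We carry this out for seven disjoint groups of leaves.

Now assume that $N$ is connected and its core has girth at least seven. Then (E5) gives (T3). It also places the support of any $x$ satisfying \eqref{mod} in a network $\sub A$ with $A$ exposed and tame. Taking $Y=\emptyset$, Lemma~\ref{tame} gives (T1).

For (T2), we may take $a$ interior. Let $0\ne w'\in U\cap P_a$ and $w\in U$. At most six leaves are within distance two of $a$, so choose a group containing none of them. The set $Y$ of neighbors of $a$ then lies in $N_1$. It is linked there, since $\{a\}$ is exposed by (E3) and the girth condition.

Write $ww'=\Phi(x)$. As $w'\in V_Y$, \eqref{sparse} applies. So at $\tau=0$ the product $ww'$ lies in $(V^1_{Y'})^2$, for a linked set $Y'$ of size $O(\nu(N_1))$. The form $w'$ is nonzero at $\tau=0$. Hence $w|_{\tau=0}\in V^1_{Y'}$, that is, $w\in V_{Y'}+\Theta$.

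Thus $w^2\in T\cap(V_{Y'}V+\Theta^2)$. If $|Y'|\le k$, we may apply \eqref{sparse} again, and Lemma~\ref{tame} puts $w$ in some $P_z$. A vector space covered by finitely many subspaces lies in one of them, so $U\subseteq P_z$ for some $z$.

Since $\E\nu(N_1)=O(1)$, the bound $|Y'|\le k$ holds throughout with probability $1-O(1/k)$. As $k$ is arbitrary, the theorem follows.
\end{proof}

\section{Reconstruction}\label{recon}

\begin{theorem}\label{unique}
Let $N$ be transparent, with an interior vertex and generic conductances. Every equivalent network $N'$ with at most $m$ edges is one of the networks $N^Z$.
\end{theorem}

\begin{proof}
Primes will refer to $N'$. We regard voltages as points of the affine space of forms with coefficient sum one. Then each $U_e$ is a line, and each $P_z$ with $z$ interior is a plane.

\smallskip\noindent\textbf{Step 1.} \emph{The two networks have the same $T$.} By (T1) and Lemma~\ref{basic}(a), the derivatives $v_e^2$ of $\Lambda$ are independent. So the coefficients of $\Lambda$ generate a field of transcendence degree $m$. They are rational functions of the $c'_f$. Hence $N'$ has exactly $m$ edges, its conductances are generic, and $\mathbb Q(c,c')$ is algebraic over $\mathbb Q(\Lambda)$.

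The $\partial/\partial c_e$ and the $\partial/\partial c'_f$ are thus two bases for the derivations of $\mathbb Q(c,c')$. Applying them to $\Lambda$ shows that the $(v'_f)^2$ form a basis of $\langle v_e^2\rangle$. So $T(N')=T(N)$. In particular no $v'_f$ is zero, no two are parallel, and at most three edges of $N'$ lie in any plane.

\smallskip\noindent\textbf{Step 2.} \emph{The planes of $N$ contain $N'$.} Every component of $N'$ contains a terminal, whose voltage lies in a plane $P_z$. Every edge satisfies $(U'_f)^2\subseteq T$. Applying (T2) along paths from the terminals, we see that each line $U'_f$ lies in some plane $P_z$.

We also need to know how these planes meet. By (T1), at most $\binom{\partial A}2$ edges meet a connected set $A$ of interior vertices. If $A$ contains a cycle, then it is a $7$-cycle or it meets at least $16$ edges. Either way $\partial A\ge7$. It follows that trees with at most four interior vertices are exposed, and so are pairs of interior vertices at distance at least three. An exposed tree on $j$ vertices has $\dim\sum P_z=j+2$. Counting dimensions gives:
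\begin{enumerate}
\item[(a)] Distinct planes $P_z,P_{z'}$ meet in the line $U_{zz'}$ if $z,z'$ are adjacent, and in the point $u_b$ if they have a common neighbor $b$. Otherwise they are disjoint.
\item[(b)] For adjacent interior $z,b$, the sum of $P_b$ and the planes of the other neighbors of $b$ meets $P_z$ in $U_{zb}$.
\end{enumerate}

\smallskip\noindent\textbf{Step 3.} \emph{Finding the triangles.} Call an edge of $N'$ \emph{straight} if its line is some $U_e$. Any other edge lies in exactly one plane, and we call it \emph{oblique} in that plane. Let $h$ be an end of an edge oblique in $P_z$.

Suppose $u'_h$ lies on a line $U_{zb}$ and differs from $u_z$. By Kirchhoff's law, (a) and (b), the currents at $h$ on edges oblique in $P_z$ sum to a multiple of $v_{zb}$. This holds also if $h$ is the terminal $b$, whose external current is $c_{zb}v_{bz}$. So $h$ meets at least two edges oblique in $P_z$.

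Suppose instead that $u'_h$ lies on none of the three lines $U_{zb}$. Then $h$ is interior, and all its edges are oblique in $P_z$. Their currents sum to zero, so there are three of them, and $P_z$ contains no other edge. Each far end meets only one edge in $P_z$. By the two cases just considered, all the far ends lie at $u_z$. The three edges are then parallel, which is impossible.

So both ends of an oblique edge lie on the lines $U_{zb}$. They lie on different lines, and neither is at $u_z$, since the edge is not straight. Hence the oblique edges of $P_z$, if there are any, form a triangle with one corner on each line. Let $Z$ be the set of vertices $z$ whose planes have such a triangle.

\smallskip\noindent\textbf{Step 4.} \emph{Counting the edges.} For $z\in Z$, the squares $(v'_f)^2$ of the triangle span the same space as the three $v_{zb}^2$. By independence, no two vertices of $Z$ are adjacent, and no straight edge lies on a line $U_{zb}$ with $z\in Z$. Every other line $U_e$ carries at most one straight edge. Since $N'$ has $m$ edges, each carries exactly one.

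Every vertex of $N'$ lies on a line $U_e$. If it were not at an end of $e$, it would meet just one straight edge or just two sides of a triangle, and its currents could not balance. So each vertex lies at a point $u_b$, and $b\notin Z$ because no edge ends at those points. We obtain a map $N'\to N^Z$ which preserves voltages and is bijective on edges.

\smallskip\noindent\textbf{Step 5.} \emph{Conductances and vertices.} Both $N'$ and $N^Z$ express $\Lambda$ as a combination of the same independent squares, so their conductances agree.

The edges of $N'$ ending at a point $u_b$ fall into groups, one for each edge $e$ of $N$ at $b$. A group is a straight edge or two sides of a triangle. It is attached to a single vertex, and it carries the current of $e$. If $b$ is interior, no proper nonempty subset of these three currents sums to zero. So only one vertex lies at $u_b$. If $b$ is a leaf, its one group is attached to the terminal $b$. Thus $N'=N^Z$.
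\end{proof}

\subsection{Transparency preserved}

\begin{lemma}\label{leaf}
Inserting a leaf anywhere in a transparent graph with an interior vertex gives a transparent graph.
\end{lemma}

\begin{proof}
Let the leaf be attached at $p$ on the edge $e$, giving $N^+$. An exposed tame set of $N$ stays exposed and tame, provided we add $p$ to it when it meets $e$. This gives (T3).

Let $\tau$ be the current at the new leaf. Setting $\tau=0$ maps $T(N^+)$ onto $T(N)$. The kernel contains the three-dimensional space $\tau P_p$. Since $m+n$ has grown by three, (T1) holds and the kernel is exactly $\tau P_p$.

Let $U$ be as in (T2). If $\tau\in U$, then $\tau U\subseteq\tau P_p$, so $U\subseteq P_p$. Otherwise setting $\tau=0$ is injective on $U$, and by (T2) for $N$ the image lies in the plane of some $z$. So $U^2\subseteq P_z^2+P_p^2$ in $N^+$. By (T3) and Lemma~\ref{tame}, each element of $U$ lies in a plane. Hence $U$ lies in one plane.
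\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $n=\lceil(1+\epsilon)\sqrt{6g}\rceil$, so that \eqref{range} holds with a smaller $\epsilon$. Remove the leaves of $\mathcal C(t,n)$ one at a time. Each removal undoes a leaf insertion with conditional probability $1-O(n/m)$. So with probability $e^{-O(n^2/m)}=\Omega(1)$ we reach a uniform cubic pairing in this way. That pairing is connected with girth at least seven with probability $\Omega(1)$ \cite{W}. Conditioned on these events, the graph is uniform in $\mathcal N(g,n)$. By Theorem~\ref{transp} it is transparent w.h.p.

Deleting the last leaf carries the uniform distribution on $\mathcal N(g,n+1)$ to that on $\mathcal N(g,n)$. So Lemma~\ref{leaf} extends the conclusion to all larger $n$. Now apply Theorem~\ref{unique}. If $Z\ne\emptyset$, then $N^Z$ is not binary, because the neighbors of $Z$ gain in degree.

If $2\le n\le\sqrt{6g}$, then $m=2n+3g-3>\binom n2$. The Kron reduction is then an equivalent network with fewer edges.
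\end{proof}

\subsection{Obstruction}
Short cycles allow further local changes, which is the reason for the girth condition. Consider a cycle of $N$ together with the edges leaving it. For a triangle, these $6$ edges can be replaced by their Kron reduction, with $3$ edges. For a square, $8$ edges can be replaced by $6$. For a pentagon, $10$ edges can be replaced by the $10$ edges of $K_5$. For a hexagon, $Y$--$\Delta$ moves at alternate vertices create a fourth triangle, which admits a $\Delta$--$Y$ move of its own.

\section{Algorithms, explicit graphs and future directions}\label{future}

Theorem~\ref{main} shows that, in the resistance model, $n$ taxa suffice to identify typical networks with nearly $n^2/6$ reticulations. It is a uniqueness theorem for exact data. It gives neither an efficient algorithm nor a stability estimate. Is there a polynomial time reconstruction algorithm when $m$ is much larger than $n$?

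Lemmas~\ref{tame} and~\ref{leaf} give explicit transparent graphs, but only with $m=O(n)$. We would like a deterministic criterion in the quadratic range. A necessary condition is that each connected set $A$ meet at most $\binom{\partial A}2$ edges. For large girth, does this condition become sufficient when strengthened by a constant factor?

Finally, the circular planar theory applies to all positive conductances, while ours needs generic ones. We do not know whether the response matrix of a random binary graph determines every choice of positive conductances when $m$ is a small multiple of $n^2$.

\end{document}
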